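\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\G}{\mathcal G}
\newcommand{\ind}{\mathbf 1}
\title{Extinction, gel growth and an infinite-order transition in aggregation with a fragmentation threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An instability threshold gives a Smoluchowski equation with fragments of all sizes and very simple fragmentation terms. Its two regimes have so far been described through formal stationary solutions. We determine the actual long-time behavior for a constant aggregation rate and any threshold. There is no nonzero stationary state: either the mass grows exponentially, or all clusters die out. For finitely supported data containing monomers, the two regimes are separated by critical solutions with an explicit self-similar profile. At distance $\delta$ from a critical state, in a transversal direction, the amplitude of the gel is $\exp(-\delta^{-\nu+o(1)})$ with $\nu=(\sqrt{13}-1)/6$. The transition is thus of infinite order, and its exponent differs from the Derrida--Retaux value $1/2$.
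\end{abstract}

\section{Introduction}

Since the work of Smoluchowski \cite{smol}, aggregation has been described by rate equations for the densities $\rho_n$ of clusters with $n$ monomers. Fragmentation competes with the growth of clusters and can produce phase transitions. In the absence of detailed balance, these are understood mainly for special mechanisms, such as the loss of single monomers \cite{kr,mkb} or complete shattering \cite{bodrova}.

Berrones-Santos, Benavides-V\'azquez, Schaeffer and Almaguer \cite{source} proposed an open system in which only clusters above a threshold size $h$ are unstable. With a constant aggregation rate $K$ and a fragmentation rate $F$, their equation is
\begin{equation}\label{orig}
\frac{d\rho_n}{dt}=\frac K2\sum_{i+j=n}\rho_i\rho_j-K\rho_n\sum_j\rho_j
+F\,\ind_{n>h}\Big(\rho_{n+h}-\frac12\rho_n\Big).
\end{equation}
They solve the stationary equation for the Z-transform, obtain expressions for the first two moments, and distinguish a stationary regime from a gel-like one. They do not establish that the transform belongs to a nonnegative sequence, or describe the boundary between the regimes.

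Here we prove that \eqref{orig} does have two regimes, but that neither is stationary. We find the asymptotic size distribution in each of them and on their boundary. Our main result is the essential singularity at that boundary, with its exact exponent.

\section{The instability threshold model and its regimes}

Measure time in units of $2/F$ and densities in units of $F/K$. Then \eqref{orig} becomes
\begin{equation}\label{model}
\rho_n'=(\rho*\rho)_n-2N\rho_n+\ind_{n>h}(2\rho_{n+h}-\rho_n),\qquad N=\sum_n\rho_n,
\end{equation}
where $h\ge1$ is an integer and $*$ denotes convolution. A change of $K/F$ now multiplies the initial data by a constant. Densities are always nonnegative. Let $M=\sum_n n\rho_n$. We shall see that $e^{-t}M$ is nonincreasing, and we call
\[
\G=\lim_{t\to\infty}e^{-t}M(t)
\]
the \emph{gel amplitude}.

\begin{theorem}\label{t1}
Consider a solution of \eqref{model} with finite mass.
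\begin{enumerate}
\item[(i)] (Gel.) If $\G>0$, then $N\to1$, each $\rho_n\to0$, and for $q>0$
\[
\sum_n\rho_n(t)\big(1-\exp(-qne^{-t})\big)\longrightarrow\frac{q\G}{1+q\G}.
\]
Thus the size distribution becomes exponential with mean $\G e^t$.
\item[(ii)] (Extinction.) If $\G=0$, then $M\to0$.
\end{enumerate}
The only stationary state with $N<\infty$ is $\rho=0$.
\end{theorem}

Call initial data \emph{admissible} if they are finitely supported and $\rho_1(0)>0$. Topological statements refer to data supported in a fixed finite set.

\begin{theorem}\label{t2}
For admissible data with $\G=0$, we have $tN\to1/2$, $\rho_h/N\to1$ and $M/N\to h$. Exactly one of the following holds.
\begin{enumerate}
\item[(i)] (Subcritical.) $\sum_{n>h}2^{n/h}\rho_n=O(t^{-2})$.
\item[(ii)] (Critical.) For every $\zeta\ge0$,
\[
t\sum_{n>\max(h,\,\zeta ht)}2^{n/h}\rho_n(t)\longrightarrow e^{-3\zeta}.
\]
\end{enumerate}
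The gel data and the subcritical data form open sets. For admissible $\rho$, the data $\lambda\rho$ are subcritical for small $\lambda$ and gel for large $\lambda$. Hence a critical value of $K/F$ always exists.
\end{theorem}

Let $e_n$ be the sequence with a single $1$ at size $n$, and put
\[
\gamma=\frac{1+\sqrt{13}}2,\qquad \nu=\frac1\gamma=\frac{\sqrt{13}-1}{6}=0.434\ldots
\]

\begin{theorem}\label{t3}
Let $\rho^*$ be critical admissible data. There are a function $T(\delta)=\delta^{-\nu+o(1)}$ and a linear functional $\ell$, with $\ell(e_n)>0$ for all large $n$, such that the following holds. Let $\eta$ be finitely supported, with $\rho^*+\delta\eta$ admissible for small $\delta>0$. Then there are $c,C>0$ such that, for small $\delta>0$:
\begin{enumerate}
\item[(i)] $\G(\rho^*+\delta\eta)\le e^{-cT(\delta)}$;
\item[(ii)] if $\ell(\eta)>0$, then also $\G(\rho^*+\delta\eta)\ge e^{-CT(\delta)}$;
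\item[(iii)] if $\ell(\eta)<0$, then $\rho^*+\delta\eta$ is subcritical.
\end{enumerate}
For $h=1$, $T(\delta)$ is bounded above and below by constant multiples of $\delta^{-\nu}$.
\end{theorem}

By (i), $\G$ vanishes faster than any power of $\delta$ in every direction, including a change of $K/F$. By (ii), adding a density $\delta$ of clusters of one sufficiently large size to any critical state gives
\[
\G=\exp\big(-\delta^{-(\sqrt{13}-1)/6+o(1)}\big).
\]
The exponent does not depend on $h$ or on $\rho^*$.

\section{Related recent literature}

We know of no analysis of \eqref{orig} other than \cite{source}. By Theorem~\ref{t1}, the stationary expressions derived there for the constant kernel cannot come from a nonzero nonnegative solution. This does not contradict the simulations in \cite{source}, since the cellular automaton used there conserves particles and \eqref{orig} does not.

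The closest mathematical relative of \eqref{model} comes from disordered systems. It is the recursion $X_{n+1}=(X_n^{(1)}+X_n^{(2)}-1)_+$, whose critical manifold was found by Collet, Eckmann, Glaser and Martin \cite{cegm}. Derrida and Retaux \cite{dr} predicted that its free energy, the analogue of $\G$, has an essential singularity with exponent $1/2$. Chen et al.\ \cite{six} proved this exponent under a moment condition, and showed that heavy-tailed critical laws give larger exponents. Sharp constants are known for variants with an invariant two-parameter family of laws \cite{hmp,ahm,lyu}, and \cite{lyu} reports that they have now been obtained for the classical recursion too. The survival probability at criticality is of order $n^{-2}$ \cite{achs}.

We borrow three ideas from this literature. The exponential weight and the first-moment criterion of Lemma~\ref{first} follow \cite{cegm}. The exponential profile, and the link between a blow-up time and the free energy, go back to \cite{dr}. Linearization about a scaling profile was used in \cite{cdds} to recover the exponents of the recursion.

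Those results do not apply to \eqref{model}. A stable cluster persists while a slightly larger one is removed, so the stochastic ordering used for the recursion is lost, and we have no exact equation for the critical manifold. Moreover, the stable clusters decay only as $1/t$. Their absorption by large clusters is a marginal perturbation, and it changes the exponent. Our main tool is a comparison principle for the mean residual size (Lemma~\ref{mrl}). This quantity is the mean residual life of reliability theory, but we have not seen the comparison principle elsewhere.

\section{Analysis under constant aggregation rate}

Write $|a|=\sum|a_n|$ and $\mu(a)=\sum n|a_n|$. Let $\sigma=\sum_{n\le h}\rho_n$ and $U=N-\sigma$ be the densities of stable and unstable clusters. Constants $c,C>0$ may depend on $h$ and may change from line to line.

The right side of \eqref{model} is a polynomial map on $\ell^1$ with any weight $(1+n)^pz^n$, where $p\ge0$ and $z\ge1$. Solutions in these spaces are therefore unique, stay nonnegative, and depend smoothly on their data. By Gronwall's inequality for the moments, they remain in the space as long as $\sum z^n\rho_n$ stays bounded.

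\subsection{Mass balance and the gel regime}

For a test sequence $\phi$,
\begin{equation}\label{weak}
\frac d{dt}\sum_n\phi_n\rho_n=\sum_{i,j}\rho_i\rho_j(\phi_{i+j}-\phi_i-\phi_j)
+\sum_{n>h}\rho_n(2\phi_{n-h}\ind_{n>2h}-\phi_n).
\end{equation}
The choices $\phi_n=1$, $\ind_{n\le h}$ and $n$ give
\[
N'\le N-N^2,\qquad \sigma'\le-\sigma^2,\qquad M-4hN\le M'\le M.
\]
Hence $N\le\max(N(0),1)$, $N\le1+1/t$ and $\sigma\le1/t$, and
\begin{equation}\label{amp}
M(t)-4h\int_0^\infty e^{-r}N(t+r)\,dr\ \le\ e^t\G\ \le\ M(t).
\end{equation}
In particular $e^t\G\ge M(t)-8h$ for $t\ge1$, so the gel data form an open set. For data $\lambda\rho$ and $t=0$, the integral in \eqref{amp} is $O(\log\lambda)$. Thus large $\lambda$ gives a gel.

\begin{proof}[Proof of Theorem~\ref{t1}(i)]
For $\psi=\sum\rho_n(1-e^{-\kappa n})$, equation \eqref{weak} gives
\begin{equation}\label{logistic}
\psi-\psi^2-4h\kappa N\le\psi'\le\psi-\psi^2 .
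\end{equation}
Take $\kappa=qe^{-t}$ and fix $r\ge1$. As $t\to\infty$, $\psi(r)\sim\kappa M(r)$. Comparison with the logistic equation on $[r,t]$ yields
\[
\psi(t)=\frac{qe^{-r}M(r)}{1+qe^{-r}M(r)}+o(1)+O(qe^{-r}).
\]
Letting $r\to\infty$ proves the stated limit. Letting $q\to\infty$ and using $N\le1+1/t$ gives $N\to1$ and $\rho_n\to0$.
\end{proof}

\begin{lemma}\label{seed}
For $t\ge0$ and integers $j\ge1$,
\[
\G\ge e^{-t-j}\Big(\frac{2^j}{e\sqrt j}\sum_{n>(j+2)h}\rho_n(t)-8h\Big).
\]
\end{lemma}

\begin{proof}
Let $\phi_n(r)=e^r\,\mathbb E(n-2h-h\Pi_{2r})_+$, where $\Pi_{2r}$ is Poisson with mean $2r$. This sequence is convex in $n$ and vanishes for $n\le2h$, so it is superadditive. It also satisfies $\partial_r\phi_n=2\phi_{n-h}-\phi_n$. By \eqref{weak}, $\sum\phi_n(j-r)\rho_n(t+r)$ is nondecreasing in $r$. Hence $M(t+j)\ge\sum\phi_n(j)\rho_n(t)$. For $n>(j+2)h$, Stirling's bound gives $\phi_n(j)\ge e^j\,\mathbb P(\Pi_{2j}=j)\ge2^j/(e\sqrt j)$. Now apply \eqref{amp} at time $t+j$.
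\end{proof}

\subsection{Weighted densities}

For $\theta\in[3/2,2]$ put $g_n=\theta^{n/h}\rho_n$, so that
\begin{equation}\label{tilt}
g_n'=(g*g)_n-2Ng_n+\ind_{n>h}\big(\tfrac2\theta g_{n+h}-g_n\big).
\end{equation}
Split $g=s+v$ into its parts on $n\le h$ and $n>h$, and set $P=\mu(v)$. Note that $|s|\le2\sigma$ and $|g|\ge N$.

\begin{lemma}\label{first}
If $\G=0$, then $P\le4h$ at all times, for $\theta=2$.
\end{lemma}

\begin{proof}
Take $\theta<2$ first. By Lemma~\ref{seed}, all moments of $g$ are bounded in time. Since $|g|-N\ge|v|/3$,
\[
P'\ge2(|g|-N)P+\tfrac2\theta(P-2h|v|)-P\ge\big(\tfrac2\theta-1\big)P+\tfrac23|v|(P-4h).
\]
If $P$ ever exceeded $4h$, it would grow exponentially, which is impossible. Let $\theta\uparrow2$.
\end{proof}

Collisions between stable clusters keep producing unstable ones, and we separate this source from the rest. Put $t_0=100$. For $t\ge t_0$, let $\beta$ solve \eqref{tilt}, with the given function $N(t)$, starting from $\beta(t_0)=s(t_0)$. The equations for $n\le h$ are closed once $N$ is given, so $\beta=s+f$ with $f\ge0$ supported on $n>h$.

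The quantity $\Phi=\sum(4/\theta)^{n/h}f_n$ satisfies $\Phi'\le(\Phi+4/t)^2-\Phi/2$ and $\Phi(t_0)=0$. The function $100/t^2$ is a supersolution. Therefore
\begin{equation}\label{bath}
\sum_n2^{n/h}f_n\le100/t^2,\qquad \mu(\beta)\le C/t .
\end{equation}
The remainder $w=g-\beta=v-f$ is supported on $n>h$, where it solves
\begin{equation}\label{weq}
w_n'=\big((w+2\beta)*w\big)_n-2Nw_n+\tfrac2\theta w_{n+h}-w_n .
\end{equation}
As $w+2\beta=g+\beta\ge0$ and $w(t_0)\ge0$, we have $w\ge0$.

\subsection{The mean residual size}

For a nonnegative sequence $a$ and an integer $i$, let
\[
S_a(i)=\sum_{n>i}a_n,\qquad R_a(i)=\sum_{n>i}(n-i)a_n .
\]
Then $R_a(i+1)=R_a(i)-S_a(i)$. The ratio $R_a/S_a$ is the mean residual size. It is constant exactly for geometric tails.

\begin{lemma}\label{mrl}
The following bounds hold for $t\ge t_0$, as long as $\mu(g)$ is finite.
\begin{enumerate}
\item[(i)] $R_w(i)\ge\Lambda S_w(i)$ for $i\ge h$, where $\Lambda(t)=1+\int_{t_0}^t\mu(w)$.
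\item[(ii)] For admissible data, $R_g(i)\le LS_g(i)$ for $i\ge0$, where
\[
L(t)=L_0+\int_{t_0}^t\mu(g)+\sup_{[t_0,t]}\frac{h|v|}{g_h}.
\]
Here $L_0\ge h$ depends only on $h$, the largest initial size and a bound for $\mu(g)$ on $[0,t_0]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For any number $L$, set $D_a=R_a-LS_a$. Then $D_{a*a'}(i)=\sum_ja_jD_{a'}(i-j)$, and $D_a(i)=\mu(a)-(i+L)|a|$ for $i\le0$. Summing the terms $j>i$ explicitly gives, for $i\ge0$,
\begin{equation}\label{key}
D_{a*a}(i)=\sum_{j\le i}a_jD_a(i-j)+|a|D_a(i)+\mu(a)S_a(i).
\end{equation}
When $L$ depends on time, the last term can be cancelled by $-L'S_a(i)$.

(i) Use $\Lambda$ in place of $L$. By \eqref{weq} and \eqref{key}, for $i\ge h$,
\begin{align*}
\partial_tD_w(i)={}&\sum_{j\le i}w_jD_w(i-j)+2\sum_j\beta_jD_w(i-j)\\
&+\tfrac2\theta D_w(i+h)+(|w|-2N-1)D_w(i).
\end{align*}
For $i'<h$ we have $D_w(i')=D_w(h)+(h-i')|w|\ge D_w(h)$. So the sequence $(D_w(i))_{i\ge h}$ is a supersolution of a bounded linear system with nonnegative off-diagonal coefficients. It is nonnegative at $t_0$, because $R_w\ge S_w$, and therefore stays nonnegative.

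(ii) For $i\ge h$,
\begin{align*}
\partial_tD_g(i)={}&\sum_{j\le i}g_jD_g(i-j)+(|g|-2N)D_g(i)+(\mu(g)-L')S_g(i)\\
&+\tfrac2\theta D_g(i+h)-D_g(i).
\end{align*}
For $0\le i<h$, the last line is replaced by
\[
\tfrac2\theta\sum_{n>2h}(n-h-i-L)g_n-\sum_{n>h}(n-i-L)g_n\le\tfrac2\theta D_g(2h)+(2h+L)S_g(i).
\]
On $[0,t_0]$, let $L'=\mu(g)+2h+L$, with $L(0)$ at least $h$ and at least the largest initial size. The same comparison argument gives $D_g(i)\le0$ for all $i\ge0$. Let $L_0$ be the value reached at $t_0$.

For $t\ge t_0$, use the function $L$ in the statement. It satisfies $L'\ge\mu(g)$, and for $0\le i<h$
\[
D_g(i)\le D_g(h)+h|v|-(L-h)g_h\le D_g(h).
\]
The inequalities for $i\ge h$ are therefore closed, and they preserve $D_g\le0$.
\end{proof}

\subsection{Reduction to a planar system}

From now on $\theta=2$, except in Lemma~\ref{explode}. Suppose that $P\le Q$ on $[0,T]$ for some constant $Q$. Lemma~\ref{mrl}(i) gives $|w|\le\mu(w)/\Lambda$, so $|w|^2\le Q\Lambda'/\Lambda^2$. Hence $\int_0^T|g|^2\le C$, uniformly in $T$. Testing \eqref{tilt} against $(1-2^{-n/h})\ind_{n>h}$ gives $(|v|-U)'\le|g|^2-U$. Thus
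\begin{equation}\label{diss}
\int_0^T(|g|^2+U)\,dt\le C .
\end{equation}

\begin{proof}[End of the proof of Theorem~\ref{t1}]
If $\G=0$, then \eqref{diss} holds with $T=\infty$ by Lemma~\ref{first}. Also $|v|'\le|g|^2$ is bounded above. Hence $|v|\to0$, and $M\le h\sigma+C|v|\to0$.

For a stationary state with $N<\infty$, \eqref{logistic} gives $\psi(1-\psi)\le4h\kappa N$. Letting $\kappa\to0$ shows that $M<\infty$. Then $\G=0$, so $M=0$.
\end{proof}

Now let the data range over a compact set of admissible data, still with $P\le Q$ on $[0,T]$. The estimates in this subsection are uniform in the data and in $T$, for $t_0\le t\le T$. Put $\pi_j=\rho_j/\sigma$ for $j\le h$, and $q=\sum_{i+j\le h}\pi_i\pi_j$. Then
\begin{equation}\label{sig}
(1/\sigma)'=2-q+2U/\sigma ,
\end{equation}
so \eqref{diss} gives $\sigma\ge c/t$.

Define a clock $\chi$ by $\chi'=\exp(-2\int_0^tN)$ and $\chi(0)=0$. For $j\le h$,
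\[
\rho_j=\chi'\sum_{k=1}^j\chi^{k-1}\big(\rho(0)^{*k}\big)_j .
\]
The polynomial in $\chi$ has degree $j-1$ and leading coefficient $\rho_1(0)^j$. Since $\int\sigma$ diverges, $\chi\to\infty$. Consequently $\pi_h\to1$, $q\to0$ and $\rho_h\ge c/t$. The $\pi_j$ are bounded rational functions of the increasing variable $\chi$, so they have bounded variation. Lemma~\ref{mrl} and \eqref{bath} now give
\begin{equation}\label{gap}
|L-\Lambda|\le C\log t+C\sup_{t_0\le r\le t}r|v(r)| .
\end{equation}

Introduce the variables
\[
x=\frac{tP}\Lambda,\qquad y=\frac{ht}\Lambda,\qquad b=2+2t(|s|-\sigma).
\]

\begin{lemma}\label{planar}
Suppose in addition that $\Lambda\ge t/Q$ on $[t_0,T]$. Then, for large $t\le T$, we have $|L-\Lambda|\le C\log t$ and
\begin{equation}\label{profile}
S_v(i)=\frac xt\,e^{-i/\Lambda}+O\big(t^{-2}\log t\;e^{-i/(2\Lambda)}\big),\qquad i\ge0 .
\end{equation}
Moreover,
\begin{equation}\label{ode}
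\begin{aligned}
tx'&=x(b-1+x-y)+O(t^{-1}\log t),\\
ty'&=y(1-x)+O(t^{-1}\log t).
\end{aligned}
\end{equation}
As $t$ grows, $2t\sigma\to1$ and $b\to3$, and $b$ has bounded variation. If $h=1$, then $b=3+O(t^{-1}\log^2t)$.
\end{lemma}

\begin{proof}
We have $|v|\le P/\Lambda+|f|\le C/t$, so \eqref{gap} gives the first claim. For $i\ge h$, Lemma~\ref{mrl} yields
\[
R_v(i)/L\le S_v(i)\le R_v(i)/\Lambda+S_f(i).
\]
The left inequality implies $R_v(i)\le Ce^{-i/L}$. Together with \eqref{bath}, this gives
\[
S_v(i)=R_v(i)/\Lambda+O(t^{-2}\log t\;e^{-i/L}).
\]
Solve $R_v(i+1)=R_v(i)-S_v(i)$ from $R_v(h)=P+O(1/t)$. The result is $R_v(i)=Pe^{-i/\Lambda}+O(t^{-1}\log t\;e^{-i/(2\Lambda)})$, and \eqref{profile} follows. In particular, $\sup_nv_n$ and $U$ are $O(t^{-2}\log t)$.

The last term of \eqref{sig} is therefore $O(t^{-1}\log t)$. Up to a term that tends to zero and has an integrable derivative, $1/(t\sigma)$ is the time average of $2-q$. So it has bounded variation and tends to $2$. The claims about $b=2+2t\sigma(\sum_j2^{j/h}\pi_j-1)$ follow. For $h=1$ we use $q=0$ and $\pi_1=1$.

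Finally, \eqref{tilt} gives
\begin{align*}
P'&=2(|g|-N)P+2|v|\mu(s)+O(\sigma^2)-h|v|-\sum_{h<n\le2h}(n-h)v_n\\
&=t^{-1}\big((2x+b-2)P-hx\big)+O(t^{-2}\log t).
\end{align*}
Together with $\Lambda'=P+O(t^{-2})$, this is \eqref{ode}.
\end{proof}

In the time $\log t$, the limiting system is
\begin{equation}\label{lv}
\dot x=x(2+x-y),\qquad \dot y=y(1-x).
\end{equation}
Its only positive equilibrium is the saddle $(1,3)$. The Jacobian there is $J=\left(\begin{smallmatrix}1&-1\\-3&0\end{smallmatrix}\right)$, with eigenvalues $\gamma$ and $1-\gamma$ and eigenvectors $(1,1-\gamma)$ and $(1,\gamma)$. This is the origin of $\sqrt{13}$. Without stable clusters $b$ would equal $2$, and the unstable eigenvalue would be $2$, corresponding to the Derrida--Retaux exponent.

\subsection{Subcritical and critical extinction}

For $0<\kappa\le1/h$ put $\bar\kappa=1-e^{-\kappa h}$ and $H=\sum_ng_n(e^{\kappa n}-1)$. Call a solution \emph{trapped} if $H<\bar\kappa/4$ and $\sigma<\bar\kappa/50$ for some $\kappa$ at some time.

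\begin{lemma}\label{trap}
Trapped solutions have $\G=0$ and $|v|=O(t^{-2})$. Their admissible data form an open set. There is $\varepsilon_0=\varepsilon_0(h)>0$ such that a solution with admissible data is trapped if $L\le\varepsilon_0t$ and $\mu(w)\le\varepsilon_0$ at some time $t\ge t_0$.
\end{lemma}

\begin{proof}
The stable clusters contribute at most $6\sigma\bar\kappa$ to $H$. Hence, while the two trapping inequalities hold,
\[
H'\le H^2+2(|v|+\sigma)H-\bar\kappa(H+|v|)+6\sigma\bar\kappa^2\le-\tfrac12\bar\kappa H+6\sigma\bar\kappa^2 .
\]
The right side is negative at $H=\bar\kappa/4$, and $\sigma$ decreases. So the inequalities persist, $H=O(1/t)$ and $\G=0$. The sum $V=\sum v_ne^{\kappa n}\le CH$ satisfies $V'\le(V+6\sigma)^2-\bar\kappa V$, which gives $V=O(t^{-2})$.

Since $\rho_n'\ge-(2N+1)\rho_n$, the sum $H$ is also bounded before the trapping time. Openness follows from continuous dependence in the corresponding weighted space.

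For the last claim take $\kappa=1/(4L)$. Lemma~\ref{mrl}(ii) gives $R_g(i)\le\mu(g)(1-1/L)^i$. Summing by parts twice, we get $H\le C\kappa\mu(g)\le C\varepsilon_0\kappa$. Also $\sigma\le1/t\le4\varepsilon_0\kappa$ and $\bar\kappa\ge\kappa/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Trapped solutions satisfy (i), and $\lambda\rho$ is trapped at time $0$ when $\lambda$ is small. Suppose that $\G=0$ and the solution is not trapped. Then $P\le4h$ and $|v|\to0$, so $L=\Lambda+o(t)$ by \eqref{gap}. For large $t$, Lemma~\ref{trap} shows that $\Lambda'=\mu(w)>\varepsilon_0$ whenever $\Lambda\le\varepsilon_0t/2$. Hence $\Lambda\ge\varepsilon_0t/2$ eventually. Lemma~\ref{planar} applies, and $(x,y)$ stays in a box $0\le x\le C$, $c\le y\le C$.

Every limit of translates in $\log t$ is a solution of \eqref{lv} that stays in this box for all real times. Such a solution cannot touch $x=0$, because then $x\equiv0$ and $y$ is unbounded. By compactness, $x$ is bounded away from $0$ on all such solutions. Along them,
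\[
\big(x-\log x-y+3\log y\big)^{\displaystyle\cdot}=(x-1)^2 .
\]
Both limit sets are therefore $\{(1,3)\}$. The monotone function is then constant, so the solution is the saddle itself. Thus $(x,y)\to(1,3)$, and \eqref{profile} gives (ii).

In both cases $\sup_nv_n=O(t^{-2}\log t)$. The limits of $tN$, $\rho_h/N$ and $M/N$ follow from \eqref{sig} and $\pi_h\to1$. The subcritical solutions are exactly the trapped ones, so they form an open set. Connectedness gives a critical point on each ray.
\end{proof}

For a critical solution we also have
\begin{equation}\label{summable}
\int^\infty\big(|x-1|+|y-b|\big)\,\frac{dt}t<\infty .
\end{equation}
Indeed, in the time $\log t$ the vector $z=(x-1,y-b)$ satisfies $\dot z=(J+o(1))z+r$. The remainder $r$ is integrable because $b$ has bounded variation. If $z_\pm$ are the unstable and stable coordinates, then $(|z_+|-|z_-|)^{\displaystyle\cdot}\ge c|z|-C|r|$. Since $z$ is bounded, integration gives \eqref{summable}.

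\section{The essential singularity}

Fix a critical solution and mark its quantities with a star, except that $b=b(t)$ always refers to it. Define $m(t)>0$, $\Gamma(t)$ and $T(\delta)$ by
\[
m(m+1)=b,\qquad \Gamma(t)=\exp\int_{t_0}^t m(r)\,\frac{dr}r,\qquad \delta\,T\,\Gamma(T)=1 .
\]
Since $m\to\gamma-1=1.30\ldots$, we have $T(\delta)=\delta^{-\nu+o(1)}$. For $h=1$, Lemma~\ref{planar} shows that $t\Gamma(t)/t^\gamma$ has a positive limit, so $T(\delta)$ is of order $\delta^{-\nu}$.

\subsection{Growth of perturbations}

The unstable mode is detected by the explicit function
\[
X_b(\zeta)=\zeta\Big(\zeta+\frac2{m+1}\Big)(1+\zeta)^{m^2-2}.
\]
It satisfies
\begin{equation}\label{eigen}
-(1+\zeta)X_b'+(b-2)X_b+2b\int_0^\infty e^{-b\zeta'}X_b(\zeta+\zeta')\,d\zeta'=mX_b .
\end{equation}
To check this, put $\alpha=m^2$ and $Y=b(1+\zeta)$. Then
\begin{equation}\label{rod}
b^\alpha X_b=Y^\alpha-2\alpha Y^{\alpha-1}+\alpha(\alpha-1)Y^{\alpha-2}=e^Y\partial_Y^2(e^{-Y}Y^\alpha).
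\end{equation}
The integral term in \eqref{eigen} is therefore $2b^{-\alpha}(Y^\alpha-\alpha Y^{\alpha-1})$. Comparing the three powers of $Y$ gives the eigenvalue $b-\alpha=m$.

For $b$ near $3$ we have $1<\alpha<2$. Hence $X_b\ge c\zeta$, while $X_b$, $X_b'$, $X_b''$ and $\partial_bX_b$ are $O((1+\zeta)^2)$.

Let $g$ be the solution with data $\rho^*+\delta\eta$, and put $\xi=v-v^*$. Define
\begin{gather*}
d=\sum_{n\le h}|\rho_n-\rho_n^*|,\qquad u=\sum_n2^{-n/h}|\xi_n|,\\
W_0=|\xi|-u,\qquad W_1=\sum_n\frac nt|\xi_n|,\qquad W_2=\sum_n\frac{n^2}{t^2}|\xi_n|,\\
A=\sum_nX_b\Big(\frac n{ht}\Big)\xi_n,\qquad B=\sum_nX_b\Big(\frac n{ht}\Big)|\xi_n| .
\end{gather*}
Note that $W_0\le|\xi|\le2W_0$. Set $W=W_0+C_0W_1+W_2+t^{1/10}d$, where $C_0\ge1$ is chosen in the next proof. Then $cW_1\le B\le CW$.

\begin{lemma}\label{response}
There is a linear functional $\ell$, positive on $e_n$ for all large $n$, with the following property. Fix $\eta$ and a small $\varepsilon>0$, and let $T_\varepsilon=T(\delta/\varepsilon)$. As $\delta\to0$,
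\[
tW(t)\le C\varepsilon\quad(t_1\le t\le T_\varepsilon),\qquad
T_\varepsilon A(T_\varepsilon)=\varepsilon\ell(\eta)+O(\varepsilon^2)+o(1).
\]
The time $t_1$ and the constants do not depend on $\varepsilon$ or $\delta$.
\end{lemma}

\begin{proof}
\emph{Step 1: norm estimates.} On $n>h$,
\begin{gather*}
\xi_n'=\big((2g^*+\xi)*\xi\big)_n-2N^*\xi_n+\xi_{n+h}-\xi_n+E_n,\\
E=(2v+s+s^*)*(s-s^*)-2(N-N^*)v .
\end{gather*}
We work at times $t\ge t_1$ at which $tW\le\varepsilon_1$, with $t_1$ large and $\varepsilon_1$ small. Then \eqref{profile} gives $\sum(1+n/t)^2|E_n|\le C(d+u)/t$. It also gives
\[
2t(|g^*|-N^*)\to3,\qquad \mu(g^*)\to h/3,\qquad \sum n^2g_n^*\le Ct .
\]
Multiply the equation by the sign of $\xi_n$ and sum against the three weights. We obtain
\begin{align*}
tW_0'&\le-tu+C(W_0+d+u),\\
tW_1'&\le CW_1-\tfrac h4W_0+C(d+u),\\
tW_2'&\le1.1\,W_2+C(W_0+W_1+d+u).
\end{align*}
The negative term in the second line comes from $2\mu(g^*)-h\to-h/3$. The stable equations give $d'\le(2\sigma^*+3d)d+2\sigma u$, so $td'\le1.05\,d+2u$. Choose $C_0$ to absorb the terms in $W_0$, and then enlarge $t_1$. This yields
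\begin{equation}\label{W}
tW'+\tfrac12tu\le1.2\,W+CB .
\end{equation}

\emph{Step 2: the unstable mode.} Write $\zeta=n/(ht)$. Summation by parts in \eqref{profile} gives
\[
t\sum_jv_j^*X_b\Big(\zeta+\frac j{ht}\Big)=x^*y^*\int_0^\infty e^{-y^*\zeta'}X_b(\zeta+\zeta')\,d\zeta'
+O\Big(\frac{\log t}t(1+\zeta)^2\Big).
\]
By \eqref{summable}, we may replace $(x^*,y^*)$ by $(1,b)$ at the cost of an error that is integrable against $dt/t$.

Now differentiate $A$. The time dependence of $\zeta$ and the shift by $h$ contribute $-(1+\zeta)X_b'/t$. The stable clusters and the term $-2N^*$ contribute $(b-2)X_b/t$. The errors in these contributions are $O((|b'|+t^{-2}\log t)(1+\zeta)^2)$. The removal of sizes $h<n\le2h$ costs $O(u/t)$, because $X_b(0)=0$. The same computation gives an upper bound for $B'$. By \eqref{eigen},
\begin{equation}\label{AB}
\max\Big(\big|A'-\tfrac mtA\big|,\ B'-\tfrac mtB\Big)\le\omega(t)W+CW^2+\frac{Cu}t,
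\qquad\int^\infty\omega\,dt<\infty .
\end{equation}
Here $\omega$ also includes $Ct^{-1.1}$, which accounts for the term $d/t$ from $E$.

\emph{Step 3: closing the estimates.} Let $Z(t)=\sup_{[t_1,t]}W/\Gamma$, and suppose that $t\Gamma Z\le\varepsilon_1$. We may assume $m\ge1.25$. Then \eqref{W} gives, for $t_1\le t_2\le t$,
\[
Z(t)\le\frac{W(t_1)}{\Gamma(t_1)}+C\sup_{[t_1,t]}\frac B\Gamma,\qquad
\int_{t_2}^t\frac{u(r)}{r\Gamma(r)}\,dr\le\frac{CZ(t)}{t_2}.
\]
By \eqref{AB}, the absolute change of $A/\Gamma$ and the increase of $B/\Gamma$ on $[t_2,t]$ are at most
\begin{equation}\label{incr}
Z(t)\Big(\int_{t_2}^\infty\omega+\frac C{t_2}+Ct\Gamma(t)Z(t)\Big).
\end{equation}
Take $t_2=t_1$ large and $\varepsilon_1$ small. It follows that $Z\le CW(t_1)/\Gamma(t_1)\le C'\delta$. By continuity, this bound persists up to $T_\varepsilon$ if $\varepsilon$ is small.

For the linearized equation with initial perturbation $\eta$, the same estimates hold for all $t\ge t_1$, without the quadratic terms. So $\ell(\eta)=\lim A/\Gamma$ exists and is linear in $\eta$. Any later time can serve as $t_1$. Hence, uniformly over linearized solutions,
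\begin{equation}\label{lin}
\sup_{r\ge t}\frac{W(r)}{\Gamma(r)}\le C\frac{W(t)}{\Gamma(t)},\qquad
|\ell(\eta)\Gamma(t)-A(t)|\le o(1)W(t).
\end{equation}
At a fixed time $t_2$, the true perturbation is $\delta$ times the linearized one, up to $O(\delta^2)$. Apply \eqref{incr} on $[t_2,T_\varepsilon]$, let $\delta\to0$, and then let $t_2\to\infty$. This gives the formula for $A(T_\varepsilon)$.

\emph{Step 4: positivity.} Start the linearized equation from $\xi(0)=e_n$, and let $\xi^0$ be the solution with $E$ deleted. Then $\xi^0$ equals $\exp(2\int_0^t(|g^*|-N^*))$ times the law of a random walk. The walk starts at $n$, jumps by $+j$ at rate $2g^*_j$ and by $-h$ at rate $1$, and is killed at sizes $\le h$. The prefactor is at least $1$ and grows at most polynomially.

Up to the time $t_n=n/(4h)$, the walk stays above $n/2$ except with probability $O(e^{-cn})$. Its second moment at $t_n$ is $O(n^2)$. So $\xi^0$ satisfies $A\ge cW\ge c'$ at time $t_n$.

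The difference between the full linearized solution and $\xi^0$ has zero data. It is driven by the source $-2g^*\sum_j2^{-j/h}\xi_j^0$, which is exponentially small in $n$. By \eqref{lin}, the linearized flow grows at most polynomially, so this difference is exponentially small as well. Thus $A(t_n)\ge cW(t_n)>0$ for the full solution, and \eqref{lin} gives $\ell(e_n)>0$ for large $n$.
\end{proof}

\subsection{Escape to the gel}

\begin{lemma}\label{explode}
Suppose that the hypotheses of Lemma~\ref{planar} hold up to a sufficiently large time $T$, and that $P(T)\ge40h$. Then $\G\ge e^{-CT}$.
\end{lemma}

\begin{proof}
Put $k=T^{-3/4}$. Mark with a tilde the quantities defined with $\theta=2e^{-kh}$, so that $\tilde g_n=e^{-kn}g_n$. In this proof $\Lambda$ and $P$ denote the values at time $T$ for $\theta=2$. Thus $\Lambda$ is of order $T$.

\emph{Step 1: the state at time $T$.} Summation by parts in \eqref{profile} gives
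\[
|\tilde v|=\frac{P\,(1+O(k\log T))}{\Lambda^2(k+1/\Lambda)},\qquad
R_{\tilde v}(h)=\frac{P\,(1+O(k\log T))}{\Lambda^2(k+1/\Lambda)^2}.
\]
By \eqref{bath}, the same formulas hold for $\tilde w$. Since $|\tilde v|\le|v|\le C/t$ and $\tilde g_h\ge c/t$ up to time $T$, we also have $|\tilde L-\tilde\Lambda|\le C\log T$. The two parts of Lemma~\ref{mrl} at $i=h$ then give $\tilde\Lambda(T)=(k+1/\Lambda)^{-1}+O(\log T)$. Define
\[
z=1/\tilde\Lambda-k,\qquad p=R_{\tilde w}(h),\qquad a=k^2p .
\]
Then $z(T)=(1+o(1))/\Lambda$ and $a(T)=(P+o(1))/\Lambda^2$.

\emph{Step 2: continuation.} Follow the solution until the first time $t_*$ at which $z=-k/2$, that is, $\tilde\Lambda=2/k$. Before that time, $\int_T^t|\tilde w|\le\log(\tilde\Lambda(t)/\tilde\Lambda(T))\le1$. The function $|\tilde v|+k$ has logarithmic derivative at most $C(|\tilde v|+k)$, and its integral over $[t-1/k,t]$ is bounded. Hence $|\tilde v|\le Ck$, and the weighted solution exists up to $t_*$.

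\emph{Step 3: $t_*\le CT$.} In \eqref{weq}, the aggregation terms contribute at least $2(|\tilde g|-N)p\ge0$ to $p'$. Also $R_{\tilde w}(2h)\ge p-h|\tilde w|\ge p(1-h/\tilde\Lambda)$. Therefore
\[
a'\ge\big(e^{kh}(1-hk-hz)-1\big)a\ge-h(ze^{kh}+hk^2)\,a .
\]
Since $p\le\mu(\tilde w)\le2p$,
\[
-z'=(k+z)^2\mu(\tilde w)\in[a/4,\,4a].
\]
Note that $k^2=o(1/\Lambda)$. While $-1/\Lambda\le z\le2/\Lambda$, we get $da/d(-z)\ge-12h/\Lambda$. So $a$ loses at most $36h/\Lambda^2$ and stays above $\Lambda^{-2}$. For $z\le-1/\Lambda$ we get $da/d|z|\ge|z|/8$, so $a\ge z^2/16$. It follows that
\[
t_*-T\le12\Lambda+\int_{1/\Lambda}^\infty\frac{64\,dr}{r^2}\le CT,\qquad p(t_*)\ge1/64 .
\]

\emph{Step 4: a seed for the gel.} We have $\int_T^{t_*}N\le C$, because $\sigma\le1/t$ and $U\le|\tilde v|$. Since $\rho_h'\ge-2N\rho_h$, it follows that $\rho_h\ge c/T$ on $[T,t_*]$. Hence $\tilde L(t_*)\le C(1/k+kT)\le C/k$. At time $t_*$, Lemma~\ref{mrl} now gives, for $i\ge h$,
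\[
p\,e^{-0.6ki}\le R_{\tilde v}(i)\le Cp\,e^{-cki}.
\]
Take $i_1=\lfloor T^{4/5}\rfloor$ and $i_2=\lfloor T^{9/10}\rfloor$. Then
\[
\sum_{i_1<n\le i_2}(n-i_1)\tilde v_n\ge R_{\tilde v}(i_1)-(1+i_2)R_{\tilde v}(i_2)\ge\tfrac12p\,e^{-0.6ki_1}.
\]
So some $n\in(i_1,i_2]$ satisfies
\[
2^{n/h}\rho_n(t_*)=e^{kn}\tilde v_n\ge cT^{-2}e^{0.4ki_1}\ge\exp(cT^{1/20}).
\]
Lemma~\ref{seed} with $j=\lceil n/h\rceil-3$ gives $\G\ge e^{-t_*-T}$.
\end{proof}

\subsection{Proof of Theorem~\ref{t3}}

Fix a small $\varepsilon$. The time $T_\varepsilon$ is of the same order as $T(\delta)$. By Lemma~\ref{response}, $|P-P^*|\le C\varepsilon$ on $[t_1,T_\varepsilon]$. Hence $M(T_\varepsilon)\le C$, and \eqref{amp} proves (i).

Since $P^*\to h/3$, the perturbed solution also satisfies the hypotheses of Lemma~\ref{planar} up to $T_\varepsilon$. Let $(x,y)$ be its coordinates at that time. From $t|v|=x+o(1)$, $P=hx/y$ and $tW\le C\varepsilon$, we get $(x,y)=(1,3)+O(\varepsilon)+o(1)$. Applying \eqref{profile} to both solutions gives
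\[
T_\varepsilon A(T_\varepsilon)=\Psi(x,y)-\Psi(1,3)+o(1),\qquad
\Psi(x,y)=xy\int_0^\infty e^{-y\zeta}X_3(\zeta)\,d\zeta .
\]
Use \eqref{rod} with $b=3$ and $m=\gamma-1$. Integration by parts gives
\[
\int_3^\infty e^{3-Y}X_3\,dY=\frac m3,\qquad \int_3^\infty(Y-3)e^{3-Y}X_3\,dY=1 .
\]
So $\partial_x\Psi=m/3$ and $\partial_y\Psi=(m-3)/9=-m/(3\gamma)$ at $(1,3)$. Lemma~\ref{response} therefore yields
\[
(x-1)-\frac{y-3}\gamma=\frac3m\,\varepsilon\,\ell(\eta)+O(\varepsilon^2)+o(1).
\]
The left side vanishes along the stable direction $(1,\gamma)$ of the saddle, so it is $O(\varepsilon^2)$ on the nearby part of the stable manifold. Suppose that $\ell(\eta)\ne0$ and that $\varepsilon$ is small enough. Then, for all small $\delta$, the point $(x,y)$ lies in a fixed compact set on one side of the stable manifold.

If $\ell(\eta)>0$, the orbits of \eqref{lv} from this set follow the unstable manifold into the invariant region $\{x>1,\ y<3\}$. There $\dot x\ge x(x-1)$ and $\dot y<0$, so $hx/y$ exceeds $41h$ after a uniformly bounded logarithmic time. Until then, the orbits stay in a compact part of the open quadrant. Choose $Q$ larger than the bounds on $hx/y$ and $y/h$ there. By continuity and Gronwall's inequality, Lemma~\ref{planar} keeps applying, and the true solution follows such an orbit as $\delta\to0$. Thus $P\ge40h$ at some time between $T_\varepsilon$ and $CT_\varepsilon$. Lemma~\ref{explode} proves (ii).

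If $\ell(\eta)<0$, the orbits enter the invariant region $\{x<1,\ y>3\}$, where $x\to0$ and $y\to\infty$. By the same argument, the true solution reaches a time at which $L/t=h/y+o(1)$ and $\mu(w)\le hx/y$ are both below $\varepsilon_0$. Lemma~\ref{trap} proves (iii). \qed

\section{Conclusion}

With a constant aggregation rate, the instability threshold model has a gel regime and an extinction regime, and no nonzero stationary state. For admissible data, the critical solutions are exactly the boundary points of the gel regime, provided perturbations by large clusters are allowed. The transition across them is of infinite order. The slowly decaying stable clusters lower the exponent of the essential singularity from the Derrida--Retaux value $1/2$ to $(\sqrt{13}-1)/6$.

Some questions remain open. We have not shown that the critical value of $K/F$ is unique, or that $\ell(\rho^*)\ne0$. For a change of $K/F$ alone, Theorem~\ref{t3} therefore always gives the upper bound on $\G$, but gives the matching lower bound only under this transversality condition. Data without monomers are covered only by Theorem~\ref{t1}. The additive and multiplicative kernels of \cite{source} are not treated here.

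\begin{thebibliography}{99}
\bibitem{smol} M. von Smoluchowski, Versuch einer mathematischen Theorie der Koagulationskinetik kolloider L\"osungen, Z. Phys. Chem. 92 (1917) 129.
\bibitem{kr} P. L. Krapivsky, S. Redner, Transitional aggregation kinetics in dry and damp environments, Phys. Rev. E 54 (1996) 3553.
\bibitem{mkb} S. N. Majumdar, S. Krishnamurthy, M. Barma, Nonequilibrium phase transitions in models of aggregation, adsorption, and dissociation, Phys. Rev. Lett. 81 (1998) 3691.
\bibitem{bodrova} A. S. Bodrova et al., Kinetic regimes in aggregating systems with spontaneous and collisional fragmentation, arXiv:1807.11326.
\bibitem{source} A. Berrones-Santos, L. Benavides-V\'azquez, E. Schaeffer, J. Almaguer, Fragmentation instability in aggregating systems, arXiv:2203.05628.
\bibitem{cegm} P. Collet, J.-P. Eckmann, V. Glaser, A. Martin, Study of the iterations of a mapping associated to a spin glass model, Commun. Math. Phys. 94 (1984) 353.
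\bibitem{dr} B. Derrida, M. Retaux, The depinning transition in presence of disorder: a toy model, J. Stat. Phys. 156 (2014) 268.
\bibitem{six} X. Chen, V. Dagard, B. Derrida, Y. Hu, M. Lifshits, Z. Shi, The Derrida--Retaux conjecture on recursive models, arXiv:1907.01601.
\bibitem{hmp} Y. Hu, B. Mallein, M. Pain, An exactly solvable continuous-time Derrida--Retaux model, arXiv:1811.08749.
\bibitem{ahm} G. Alsmeyer, Y. Hu, B. Mallein, The Derrida--Retaux model on a geometric Galton--Watson tree, arXiv:2502.02991.
\bibitem{lyu} Y. Lyu, Near-critical asymptotics and duality in the generalized Derrida--Retaux model, arXiv:2612.43589.
\bibitem{achs} E. A\"{\i}d\'ekon, X. Chen, Y. Hu, Z. Shi, The decay rate of the sustainability probability of critical Derrida--Retaux systems, arXiv:2612.25036.
\bibitem{cdds} X. Chen, V. Dagard, B. Derrida, Z. Shi, The critical behaviors and the scaling functions of a coalescence equation, arXiv:2001.00853.
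\end{thebibliography}

\end{document}
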